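# Integrable multi-component NLS-type equations with arbitrary masses and arbitrary interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider multi-component NLS equations (MNLS) with any number of components, arbitrary positive masses and an arbitrary analytic interaction Hamiltonian $V=O(|q|^3)$. No phase invariance is assumed. We prove that a local conservation law of order at least three exists if and only if a free Schrödinger equation, the Boussinesq equation or a Fordy–Kulish system splits off. In particular, the Manakov model is the only coupled two-component system with such a law. For two components and arbitrary quartic $V$ we also treat dispersions of opposite sign. The two-component equations of Gerdjikov and Stefanov turn out to be pairs of uncoupled scalar NLS equations.

## 1. Introduction

The scalar NLS equation [1] and the Manakov model [2] are the best known integrable systems of the form

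$$
i q_{j,t}+d_j\,q_{j,xx}=\varepsilon_j\frac{\partial V}{\partial q_j^*},\qquad d_j>0,\quad \varepsilon_j=\pm1,\quad j=1,\dots,N,\tag{1}
$$

where $V(q,q^*)$ is real. The $d_j$ are inverse masses. A negative dispersion coefficient is brought to this form by $q_j\leftrightarrow q_j^*$, which reverses $\varepsilon_j$.

Zakharov and Schulman [3] studied $N=2$ with $V$ a quadratic form in $|q_1|^2,|q_2|^2$. The only coupled integrable cases are the Euclidean and non-Euclidean Manakov models; see also [4]. Fordy and Kulish [5] attached an integrable MNLS to each Hermitian symmetric space. Gerdjikov and Stefanov [6] applied Mikhailov reductions [7] to the D.III series. They obtained two systems whose Hamiltonians contain $q_1q_2^*+q_1^*q_2$, so that [3] does not apply to them. This raises the question of which interactions are integrable once the restriction of [3] is lifted.

Several parts of the answer are known. The case $N=1$ is contained in the classification of Mikhailov, Shabat and Yamilov [8]. For equal masses and phase-invariant cubic nonlinearities, Svinolupov [9] showed that nondegenerate integrability is equivalent to the Jordan pair identities. Recently Masaki [10] classified the two-component systems with a conservation law of order three. He assumes equal masses and a phase-invariant cubic nonlinearity with real coefficients, but no Hamiltonian structure.

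Below the masses are arbitrary, $V$ may contain three-wave terms and terms of any higher degree, and only one conservation law is assumed. It may be degenerate and of any order.

A *conserved density* $\rho$ is a real function of $q,q^*$ and finitely many of their $x$-derivatives, analytic near zero, such that $\rho_t$ is a total $x$-derivative. Its *order* is the differential order of its variational derivative. Mass, momentum and energy have orders $0,1,2$. A conservation law of order $n\ge3$ is called *higher*.

Let all $\varepsilon_j=1$. A subsystem *splits off* if $V=V'(q')+V''(q'')$ after a unitary change of variables commuting with $\operatorname{diag}(d_j)$. The following systems will be called *elementary*:

- the free scalar Schrödinger equation;
- the "good" Boussinesq equation in the form
$$iq_t+dq_{xx}=\lambda(q+q^*)^2,\qquad \lambda\in\mathbb R\setminus\{0\};\tag{2}$$
- the Fordy–Kulish system of an irreducible Hermitian symmetric space of compact or noncompact type.

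**Theorem 1.** *Let all $\varepsilon_j=1$, and let $V=O(|q|^3)$ be real analytic near zero. System (1) has a higher conservation law if and only if an elementary system splits off. In particular, an indecomposable system with $N\ge2$ and a higher conservation law has equal masses and is a Fordy–Kulish system. For $N=2$ it is the Manakov model.*

**Theorem 2.** *Let $N=2$, let $d_j,\varepsilon_j$ be arbitrary, and let $V$ be any real quartic form in $q,q^*$. System (1) has a higher conservation law if and only if one of the following holds.*

*(a) A nonzero linear combination $u$ of $q_1,q_2$ obeys a closed equation $iu_t+du_{xx}=\lambda|u|^2u$ with $\lambda\in\mathbb R$.*

*(b) $d_1=d_2$ and $V=\lambda(\varepsilon_1|q_1|^2+\varepsilon_2|q_2|^2)^2$.*

*(c) $d_1=d_2$, $\varepsilon_1=-\varepsilon_2$, and $V=\lambda(uv^*)^2+\mathrm{c.c.}$ with $\lambda\in\mathbb C$, in linear coordinates with $\sum\varepsilon_j|q_j|^2=uv^*+u^*v$.*

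We use the principle of Zakharov and Schulman [3, 11] that an extra integral forces amplitudes to vanish on resonances. We combine it with plane-wave expansions [12] and with divisibility arguments of the kind used in the symbolic method [13]. Cancellation of poles between channels is familiar from affine Toda theory [14]. The main new step is to show, from the signs of the residues, that such cancellations are impossible for three-wave interactions between different masses.

Section 2 derives the necessary conditions. Sections 3 and 4 show that different masses decouple. Section 5 completes the proof of Theorem 1. In Section 6 we prove Theorem 2 and return to the equations of [6]. An algebraic lemma is proved in the Appendix.

## 2. Preliminaries

We regard $z=(q,q^*)$ as an independent variable in $W=W_+\oplus W_-=\mathbb C^{2N}$. The basis of $W$ is $\mathbf e_\alpha$, $\alpha=\pm1,\dots,\pm N$, and a bar denotes the conjugation $\bar{\mathbf e}_\alpha=\mathbf e_{-\alpha}$. With $a_{\pm j}=\pm d_j$ and $\varepsilon_{\pm j}=\pm\varepsilon_j$, system (1) reads

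$$
iz_t+Az_{xx}=X(z),\qquad A=\operatorname{diag}(a_\alpha),\qquad X_\alpha=\varepsilon_\alpha\,\partial V/\partial z_{-\alpha}.\tag{3}
$$

Put $\Omega(\phi,\psi)=\sum\varepsilon_\alpha\phi_\alpha\psi_{-\alpha}$, and $\langle\phi,\psi\rangle=\Omega(\phi,\bar\psi)$ on $W_+$. Let $W_a$ be the eigenspace of $A$ with eigenvalue, or *dispersion*, $a$.

The $m$-th derivative $V(\phi_1,\dots,\phi_m)$ of $V$ at zero is called a *vertex*, and its arguments are its *legs*. For basis vectors we write $V_{\alpha_1\dots\alpha_m}$. For a function $p(z)$ we put $\dot p=p'(z)X(z)$, which is its Poisson bracket with $V$.

### 2.1. Symmetric spaces and the elementary systems

Let $V$ be a real form of bidegree $(2,2)$. Define operators $L(\phi,\psi)$ on $W_+$ by

$$\langle L(\phi,\psi)\chi,\chi'\rangle=V(\phi,\bar\psi,\chi,\bar\chi').$$

This tensor has the symmetries of a Kähler curvature tensor. We use the following part of Cartan's theory [15].

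Suppose that $\langle\,,\rangle$ is positive definite and that $V$ is invariant under all groups $e^{isL(\phi,\phi)}$. Then the tensor is the curvature of a Hermitian symmetric space. Hence $W_+=E_0\oplus E_1\oplus\dots\oplus E_r$ orthogonally, $V=\sum V|_{E_i}$, and $V|_{E_0}=0$. Each $E_i$ with $i\ge1$ corresponds to an irreducible space of compact or noncompact type. On it $V(q)\ne0$ for $q\neq0$, and $\operatorname{tr}L(q,q)$ is a nonzero multiple of $|q|^2$.

System (1) on such an $E_i$, with equal $d_j$, is the Fordy–Kulish system. It has higher conservation laws [5], and so does the free equation. For (2) take $d=1$, $q=w+ir$ and $g=4\lambda$. Then $w_t=-r_{xx}$ and $r_t=w_{xx}-gw^2$, and integration by parts shows that

$$\tfrac12(w_{xx}^2+r_{xx}^2)+\tfrac g2\,w(3w_x^2+r_x^2)+\tfrac{g^2}{6}w^4$$

is conserved. In case (c) of Theorem 2 the pair $(u,v^*)$ solves the complex AKNS system [16]. The real parts of the AKNS densities are therefore conserved.

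This proves the "if" parts of both theorems. From now on $\rho$ is a conserved density of order $n\ge3$.

### 2.2. The leading terms of a conservation law

The Hamiltonian vector field $F_\alpha=\varepsilon_\alpha\,\delta\rho/\delta z_{-\alpha}$ solves the linearization of (3). Let $R(k)$ be the symbol of the linear part of $F$, with $\partial_x\to ik$. Since $F$ is Hamiltonian and $\rho$ is real,

$$\Omega(R(k)\phi,\psi)=-\Omega(\phi,R(-k)\psi),$$

and for real $k$ the block of $R(k)$ on $W_+$ is self-adjoint. Let $V^\circ$ be the derivative of $V$ along the constant vector $F(0)$.

**Lemma 1.** *(a) $R(k)=Bk^n+\dots$ with $B\neq0$. Moreover $[A,R(k)]=0$ and $V^\circ=O(|z|^3)$.*

*(b) $B$ commutes with the diagonal blocks $W_a\to W_a$ of the Jacobian $X'(z)$.*

*(c) Let all $d_j=1$. Write $X'=\begin{pmatrix}P&M\\ \tilde M&\tilde P\end{pmatrix}$ and $B_+=B|_{W_+}$. There is a constant matrix $C$ such that*

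$$nB_+\dot P=[P,C]+[M\tilde M,B_+].\tag{4}$$

*Proof.* The linear part of the symmetry condition is $k^2[R(k),A]=X''(0)(F(0),\cdot)$. Setting $k=0$ shows that both sides vanish. This gives the last two claims of (a).

Let $F_*=\sum_jB_j\partial_x^{n-j}$ be the Fréchet derivative of $F$. Differentiating the symmetry condition shows that $i\partial_tF_*-[-A\partial_x^2+X',F_*]$ has order zero. Its coefficients at $\partial_x^{n+2},\dots,\partial_x^{n-2}$ give successively

$$
\begin{gathered}
{}[A,B_0]=0,\qquad [A,B_1]+2AB_{0,x}=0,\qquad [A,B_2]+2AB_{1,x}=[X',B_0],\\
[A,B_3]+2AB_{2,x}=[X',B_1]-nB_0X'_x,\qquad [A,B_4]+iB_{2,t}-[X',B_2]\in\operatorname{Im}\partial_x .
\end{gathered}
$$

We take diagonal blocks and use that total derivatives vanish on constant functions $z$. The first two relations show that $B_0$ is constant and that $B_0,B_1$ are block diagonal. Thus $B=i^nB_0\ne0$. The third relation gives (b) and shows that $B_1$ is constant.

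In case (c), the fourth relation gives $(B_2)_{++}=-\frac n2B_{0+}P+\mathrm{const}$. The third gives

$$2(B_2)_{+-}=MB_{0-}-B_{0+}M,\qquad 2(B_2)_{-+}=B_{0-}\tilde M-\tilde MB_{0+}.$$

Substituting these into the $++$ block of the last relation, at constant $z$, yields (4). ∎

If a subsystem splits off, the restriction of $\rho$ to it is again conserved. Its leading matrix is the corresponding diagonal block of $B$.

### 2.3. Amplitudes and resonances

Fix $m\ge3$, vectors $\phi_i\in W_{a_i}$, and $k$ in the hyperplane $\Pi=\{k\in\mathbb C^m:\sum k_i=0\}$. Put

$$k_S=\sum_{i\in S}k_i,\qquad \omega_S=\sum_{i\in S}a_ik_i^2,\qquad Q=\sum_{i=1}^ma_ik_i^2,\qquad I=\{1,\dots,m-1\}.$$

Let $\theta_i$ be commuting parameters with $\theta_i^2=0$, and put $\theta_S=\prod_{i\in S}\theta_i$. For generic $k$, equation (3) has a unique solution

$$z=\sum_{\emptyset\ne S\subset I}\theta_S\,z_S\,e^{i(k_Sx-\omega_St)},\qquad z_{\{i\}}=\phi_i .$$

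Indeed, $(\omega_S-k_S^2A)z_S=X_S$, where $X_S$ is the corresponding coefficient of $X(z)$.

The *amplitude* is $T=\Omega(X_I,\phi_m)$. It is a sum $T_1+T_2+\dots$, where $T_\nu$ collects the trees with $\nu$ vertices and is homogeneous of degree $2-2\nu$ in $k$. We have $T_1=V(\phi_1,\dots,\phi_m)$. On the resonance $Q=0$,

$$
T_2=-\sum_{\{S,S^c\}}\sum_\eta\frac{\varepsilon_\eta\,V(\phi_S,\mathbf e_\eta)\,V(\mathbf e_{-\eta},\phi_{S^c})}{\omega_S+a_\eta k_S^2}.\tag{5}
$$

The outer sum runs over the *channels*, that is, the unordered partitions of the legs into two sets of size at least two. Expression (5) is symmetric in the legs. We write $T[\psi_i]$ for the amplitude with $\phi_i$ replaced by $\psi_i\in W_{a_i}$.

**Lemma 2.** *On $\Pi$,*

$$\sum_{i=1}^mT[R(k_i)\phi_i]+T^\circ=Q\,Y.\tag{6}$$

*Here $Y$ is a polynomial in $k$ and in the $z_S$ with $S\subsetneq I$. The term $T^\circ$ is a sum of terms of degree at most zero, and it vanishes if $V^\circ=0$.*

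*Proof.* Put $G=F-F(0)$ and let $\delta^2=0$. Then $z+\delta G(z)$ solves (3) with potential $V+\delta V^\circ$ and with data $\phi_i+\delta R(k_i)\phi_i$. Since $\Omega(z_I,\phi_m)=T/Q$, uniqueness gives

$$Q\,\Omega(G_I,\phi_m)=\sum_{i<m}T[R(k_i)\phi_i]+T^\circ,$$

where $T^\circ$ is the variation of $T$ along $V^\circ$. On the other hand, $G_I$ equals $R(k_I)z_I$ plus a polynomial in $k$ and the lower $z_S$. Finally, $Q\,\Omega(R(k_I)z_I,\phi_m)=-T[R(k_m)\phi_m]$. ∎

Call a component of the cone $\{Q=0\}\subset\Pi$ *admissible* if the $z_S$, $S\subsetneq I$, are finite at its generic point. On such a component, the part of (6) of degree $n$ gives

$$\sum_ik_i^n\,T_1[B\phi_i]=0.\tag{7}$$

Suppose also that $T_1[\psi_i]=0$ for all $i$ and all $\psi_i\in W_{a_i}$. Then the part of degree $n-2\geq1$ gives

$$\sum_ik_i^n\,T_2[B\phi_i]=0.\tag{8}$$

A vector in the kernel of $Q|_\Pi$ has $a_ik_i$ independent of $i$. Hence $Q|_\Pi$ has rank at least $m-2$, and *a nonzero vector of its kernel has no zero coordinate*. In contrast, each denominator $\omega_S+a_\eta k_S^2$ has nonzero kernel vectors with $k_i=0$ for all $i\in S$. So the cone is admissible whenever it is irreducible, in particular for $m\ge5$. For $m=3$ there are no denominators.

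For $m=4$ the cone is reducible only if $\sum1/a_i=0$. An inadmissible component must contain a permutation of $(0,0,1,-1)$. Thus it can occur only for dispersions $(a,-a,b,-b)$. In that case one component is the *reflection plane*, spanned by the vectors

$$k=(1+s/a,\;1-s/a,\;-1+s/b,\;-1-s/b).\tag{9}$$

On (9) the denominators of the channels $\{1,2\}$, $\{1,3\}$, $\{1,4\}$ with $a_\eta=h$ are

$$4(s+h),\qquad (a+b)\Big(1+\frac{ab+h(a+b)}{a^2b^2}s^2\Big),\qquad (a-b)\Big(1+\frac{-ab+h(a-b)}{a^2b^2}s^2\Big).\tag{10}$$

So the reflection plane is admissible if $a\ne\pm b$.

**Lemma 3.** *Let $f=\sum t_ik_i^n$, where $n\ge3$ and not all $t_i$ are zero.*

*(i) If $m\ge5$, then $f$ does not vanish identically on the resonance cone.*

*(ii) If $m=4$, the dispersions are not of the form $(a,-a,b,-b)$, and $f$ vanishes on the cone, then all $t_i\neq0$ and no two $a_i$ are opposite.*

*(iii) If $a\neq\pm b$, then $f$ does not vanish identically on (9).*

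## 3. MNLS with interactions of degree four and higher

In this section we assume that $B\mathbf e_\alpha=\beta_\alpha\mathbf e_\alpha$ and that $\varepsilon_\alpha$ depends only on $a_\alpha$. Under the hypotheses of Theorem 1 a unitary change of variables achieves this. Note that $\beta_{-\alpha}=-(-1)^n\beta_\alpha$.

Call $\alpha$ *active* if $\beta_\alpha\ne0$. A *block* consists of all indices $\pm j$ with a given pair $(d_j,\beta_j)$. Lemma 1(b) says that

$$V_{\alpha,-\alpha',\dots}=0\quad\text{if } a_\alpha=a_{\alpha'}\text{ and }\beta_\alpha\ne\beta_{\alpha'}.\tag{11}$$

The next lemma does not use these assumptions.

**Lemma 4.** *Let $\phi_i\in W_{a_i}$, $i=1,2,3$, with no two $a_i$ opposite. Assume that the quintic vertices, and the quartic vertices with dispersions $(a_1,a_2,a_3,-a_l)$, $l=1,2,3$, vanish whenever they have a leg $\phi_i$ or $\bar\phi_i$. If $T_2(\phi_1,\phi_2,\phi_3,\bar\phi_1,\bar\phi_2,\bar\phi_3)=0$ on the resonance, then for every $h$*

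$$\sum_{a_\eta=h}\varepsilon_\eta\,|V(\phi_1,\phi_2,\phi_3,\mathbf e_\eta)|^2=0.$$

*Proof.* Only channels with three legs on each side contribute. Put $(k_4,k_5,k_6)=\delta(\kappa_1,\kappa_2,\kappa_3)$ with generic $\kappa$, and let $\delta\to0$. Staying on the resonance, we can let $(k_1,k_2,k_3)$ tend to a nonzero solution of $\sum_{i\le3}k_i=\sum_{i\le3}a_ik_i^2=0$. No coordinate of this solution vanishes, since no two $a_i$ are opposite.

Consider a channel with legs $\phi_i,\phi_j,\bar\phi_l$, and let $\{i,j,p\}=\{1,2,3\}$. Its denominator tends to $(a_\eta-a_p)k_p^2$. If $a_\eta=a_p$, the numerator vanishes by assumption. So these channels stay bounded. The remaining channel gives

$$0=-\lim\delta^2T_2=\sum_\eta\frac{\varepsilon_\eta|V(\phi_1,\phi_2,\phi_3,\mathbf e_\eta)|^2}{\sum a_i\kappa_i^2+a_\eta(\sum\kappa_i)^2}.$$

The fractions with distinct $a_\eta$ are linearly independent functions of $\kappa$. ∎

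**Proposition 1.** *A nonzero vertex of degree at least four with an active leg is quartic of bidegree $(2,2)$, and all its legs lie in one block.*

*Proof.* By (7) and Lemma 3, such a vertex is quartic and is of one of two kinds. In the first kind the dispersions are $(a,a,-a,-a)$, and (11) gives the claim. In the second kind all legs are active and no two dispersions are opposite.

Let $\phi_1,\phi_2,\phi_3$ be three legs of a vertex of the second kind. The hypothesis of (8) holds for the six legs $\phi_i,\bar\phi_i$, because vertices of degree six with an active leg vanish. By Lemma 3(i), $T_2=0$. Lemma 4 applies, and the terms of each of its sums have the same sign. So the vertex is zero. ∎

## 4. MNLS with three-wave interactions

Let all $\varepsilon_j=1$, so that $\varepsilon_\alpha=\operatorname{sgn}a_\alpha$. Let $U_a\subset W_a$ be the span of the active basis vectors.

**Proposition 2.** *A nonzero cubic vertex with an active leg has all its legs in one block.*

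The proof occupies this section. We first draw two conclusions from (7) with $m=3$.

**(A)** *A nonzero cubic vertex cannot have exactly one active leg.* If only the first leg were active, $Q|_\Pi$ would be a multiple of $k_1^2$. Its kernel would then contain a nonzero vector with $k_1=0$.

**(B)** *In a nonzero vertex $V_{\alpha,-\alpha',\gamma}$ with $a_\alpha=a_{\alpha'}$, either all legs are active or none is.* Put $a=a_\alpha$ and $c=a_\gamma$. The point $(1-c/a,\,1+c/a,\,-2)$ is resonant. There (7) and (11) give $\beta_\alpha(k_1^n-(-k_2)^n)+\beta_\gamma k_3^n=0$, and $|k_1|\ne|k_2|$.

### 4.1. The reflection identity

Let $a\ne b$ be positive, $\phi\in U_a$ and $\psi\in W_b$. By Proposition 1, (8), Lemma 3(iii) and multilinearity, $T_2(\phi,\bar\phi,\psi,\bar\psi)$ vanishes on (9). Put

$$w_h(\phi,\psi)=\sum_{a_\eta=h}|V(\phi,\psi,\mathbf e_\eta)|^2,\qquad p_c(\phi,\psi)=\sum_{a_\eta=c}V(\phi,\bar\phi,\mathbf e_\eta)V(\mathbf e_{-\eta},\psi,\bar\psi)\quad(c>0).$$

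By (10), the channels $\{1,3\}$ and $\{1,4\}$ are even in $s$. The channel $\{1,2\}$ contributes to $-T_2$ the sum

$$\frac14\sum_{c>0}\Big(\frac{p_c}{s+c}-\frac{p_c^*}{s-c}\Big).$$

This sum must also be even. So each $p_c$ is real, and the sum equals $\sum_cp_c/\big(2c(1-s^2/c^2)\big)$.

All terms are now multiples of the linearly independent functions $(1+\Delta s^2/a^2b^2)^{-1}$. Thus, for every real $\Delta$,

$$
\frac{\operatorname{sgn}h}{a+b}\,w_h(\phi,\psi)+\frac{\operatorname{sgn}h'}{a-b}\,w_{h'}(\phi,\bar\psi)+\frac{p_c(\phi,\psi)}{2c}=0,\tag{12}
$$

where

$$h=\frac{\Delta-ab}{a+b},\qquad h'=\frac{\Delta+ab}{a-b},\qquad c=\frac{ab}{\sqrt{-\Delta}}.$$

A term is absent if its index is not an eigenvalue of $A$. In particular, the last term is absent for $\Delta\ge0$.

### 4.2. The sign of the last term

Fix positive $a\ne c$. For $\psi\in W_c$ define $P_\psi$ on $U_a$ by $\langle P_\psi\phi,\phi'\rangle=V(\phi,\bar\phi',\psi)$. By Proposition 1, (8) and Lemma 3(ii),

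$$T_2(\phi,\bar\phi',\psi,\psi')=0\quad\text{on }Q=0,\qquad \phi,\phi'\in U_a,\quad\psi,\psi'\in W_c.\tag{13}$$

The resonance is a smooth conic. At its point $(1-c/a,\,1+c/a,\,-2,\,0)$ the function $k_4$ is a local coordinate. The channels $\{1,4\}$, $\{2,4\}$, $\{3,4\}$ have poles there only for $a_\eta=-a,\ a,\ -c$, respectively. The vanishing of the residue gives

$$\frac{P_\psi P_{\psi'}}{a-c}+\frac{P_{\psi'}P_\psi}{a+c}=\frac1{2c}\sum_{a_\eta=c}V(\psi,\psi',\mathbf e_{-\eta})P_{\mathbf e_\eta}.$$

The right side is symmetric in $\psi,\psi'$. Hence the operators $P_\psi$ commute.

Next take (12) with $b=c$ and $\Delta=-a^2$, so that $h=h'=-a$:

$$\frac{|P_\psi\phi|^2}{a+c}+\frac{|P_\psi^\dagger\phi|^2}{a-c}=\frac{p_c(\phi,\psi)}{2c}.\tag{14}$$

The right side has the form $\langle P_\chi\phi,\phi\rangle$, with $\chi\in W_c$ depending on $\psi$. Therefore

$$H=\frac{P_\psi^\dagger P_\psi}{a+c}+\frac{P_\psi P_\psi^\dagger}{a-c}$$

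commutes with $P_\psi$. In the Hilbert–Schmidt norm this gives

$$0=\operatorname{tr}\big(H[P_\psi,P_\psi^\dagger]\big)=\frac{c}{a^2-c^2}\,\big\|[P_\psi,P_\psi^\dagger]\big\|^2 .$$

So the $P_\psi$ are commuting normal operators. Hence $U_a$ has an orthonormal basis of vectors $\phi$ with $P_\psi\phi=\langle\psi,\xi_\phi\rangle\phi$, and $\xi_\phi\in U_c$ by (B). For these vectors $p_c(\phi,\psi)=V(\psi,\bar\psi,\bar\xi_\phi)$. Polarizing (14) gives

$$V(\psi,\bar\psi',\bar\xi_\phi)=\varkappa_a\langle\psi,\xi_\phi\rangle\langle\xi_\phi,\psi'\rangle,\qquad \varkappa_a=\frac{4ac}{a^2-c^2}.\tag{15}$$

Let $\phi'$ belong to the analogous basis of $U_b$, where $b\ne a,c$. The number $p=p_c(\phi,\phi')=\langle\xi_{\phi'},\xi_\phi\rangle$ is real. Computing $V(\xi_\phi,\bar\xi_{\phi'},\bar\xi_\phi)$ from (15) in two ways gives $\varkappa_a|\xi_\phi|^2p=\varkappa_bp^2$.

Let $p_c(a,b)$ be the sum of $p_c(\phi,\phi')$ over orthonormal bases of $U_a$ and $U_b$. It does not depend on the bases, and we have proved that

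$$(a-c)(b-c)\,p_c(a,b)\ge0.\tag{16}$$

### 4.3. Descent in the dispersions

Let $w(a,b,h)$ be the sum of $|V_{\alpha\gamma\eta}|^2$ over the triples with dispersions $(a,b,h)$ that contain an active index. It is symmetric, and it is unchanged when all three signs are reversed.

Let $0<a<b$. Sum (12) over the pairs of basis vectors of $W_a$ and $W_b$ of which at least one is active. By (A) and (B) the result is

$$\frac{\operatorname{sgn}h}{a+b}\,w(a,b,h)-\frac{\operatorname{sgn}h'}{b-a}\,w(a,-b,h')+\frac{p_c(a,b)}{2c}=0 .$$

Call these three terms $\mathrm I$, $\mathrm{II}$, $\mathrm{III}$. Their signs are known:

- $\mathrm I\ge0$ for $\Delta>ab$, and $\mathrm I\le0$ for $\Delta<ab$;
- $\mathrm{II}\ge0$ for $\Delta>-ab$, and $\mathrm{II}\le0$ for $\Delta<-ab$;
- by (16), $\mathrm{III}\ge0$ for $\Delta>-a^2$, and $\mathrm{III}\le0$ for $-b^2<\Delta<-a^2$.

Let $g>0$. We exclude four types of vertices.

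1. *Dispersions $(a,b,g)$ with $a<b$.* Taking $h=g$ gives $\Delta>ab$. All three terms are nonnegative, so $w(a,b,g)=0$.

2. *Dispersions $(a,g,-b)$ with $a,g<b$.* Taking $h'=g$ gives $-b^2<\Delta<-ab$. All three terms are nonpositive, so $w(a,g,-b)=0$.

3. *Dispersions $(b,g,-a)$ with $a<b$ and $a<g$.* Suppose that $w(b,g,-a)\neq0$, with $a$ minimal. Taking $h'=-g$ gives $\Delta>-a^2$, $\mathrm{II}>0$ and $\mathrm{III}\ge0$. Hence $\mathrm I<0$, that is, $w(a,b,h)\neq0$ with $-a<h<0$. This is a vertex of the same type, contradicting minimality.

4. *Dispersions $(a,b,-g)$ with $a<g<b$.* Suppose that $w(a,b,-g)\ne0$, with $a$ minimal. Taking $h=-g$ gives $-b^2<\Delta<-a^2$, $\mathrm I<0$ and $\mathrm{III}\le0$. Hence $\mathrm{II}>0$, that is, $w(-h',b,-a)\neq0$ with $0<-h'<a<b$. This again contradicts minimality.

Consequently, in a nonzero cubic vertex with an active leg, either all three dispersions are equal or two of them are opposite.

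### 4.4. The remaining vertices

Suppose that such a vertex has dispersions $(a,-a,\pm c)$ with positive $a\ne c$. Then some $\xi=\xi_\phi$ in Section 4.2 is nonzero. Consider (13) with legs $(\phi,\bar\phi,\xi,\xi)$.

By Section 4.3, only $a_\eta=-a$ contributes to the channels $\{1,3\}$ and $\{1,4\}$, and only $a_\eta=\pm c$ contributes to $\{3,4\}$. By (15), $V(\xi,\xi,\bar\xi)=\varkappa_a|\xi|^4$. Thus on the conic

$$
-|\xi|^4\Big(\frac1{Q_3}+\frac1{Q_4}\Big)+\frac{\varkappa_a|\xi|^4}{2c\,k_3k_4}+\frac{V(\xi,\xi,\xi)}{2c\,(k_3^2+k_3k_4+k_4^2)}=0,\tag{17}
$$

where $Q_j=k_j\big((c-a)k_j-2ak_1\big)$.

Put $k_3=1$ and let $k_4\to-1$. Then $k_1\to\infty$, and (17) gives $V(\xi,\xi,\xi)=\varkappa_a|\xi|^4\ne0$. So the last term has a pole at a point where $k_3/k_4$ is not real.

The other terms are finite there. Indeed, if $Q_3=0$ and $k_3k_4\neq0$, then $2ak_1=(c-a)k_3$, and $Q=0$ gives $2ak_2=-(c+a)k_4$. Now $\sum k_i=0$ forces $(a+c)k_3+(a-c)k_4=0$, so $k_3/k_4$ is real. The same holds for $Q_4$. This contradiction shows that all legs of the vertex have the same $|a_\alpha|$.

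If the dispersions are $(a,a,-a)$ or its conjugate, (11) puts the legs in one block. It remains to exclude $V_{jl\eta}\ne0$ with $d_j=d_l=a_\eta=a$ and $\beta_j\ne\beta_l$.

Take the legs $(j,-j,l,-l)$ on the plane (9) with $b=a$. By (11), $z_{\{2,3\}}=0$, so this plane is admissible. The hypothesis of (8) also follows from (11). On the plane,

$$\sum\beta_{\alpha_i}k_i^n=(\beta_j-\beta_l)(k_1^n-k_3^n)\not\equiv0,$$

and hence $T_2=0$. One of $j,l$ is active. By what has been proved, the only nonzero contribution to $T_2$ comes from the channel $\{1,3\}$ with $a_\eta=a$. Its numerator is $\sum_{a_\eta=a}|V_{jl\eta}|^2$, which must therefore vanish. Proposition 2 is proved. ∎

## 5. MNLS with equal masses

By Propositions 1 and 2, every active block splits off, and at least one block is active. So it suffices to show that each active block is a direct sum of elementary systems.

We restrict $\rho$ to such a block and rescale $x$. Then all $d_j=1$, the matrix $B_+$ is a nonzero scalar, and $V=V_3+V_4$ with $V_4$ of bidegree $(2,2)$. We have $P=P_1+P_2$, with $P_1$ linear and $P_2=L(q,q)$. Identity (4) becomes

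$$\dot P=[P,C]\tag{18}$$

with a rescaled $C$.

### 5.1. The quartic part

The part of (18) of degree four says that $V_4$ Poisson commutes with every $\langle L(\phi,\phi)q,q\rangle$. This is the Jordan identity of [9]. It gives the decomposition $W_+=E_0\oplus E_1\oplus\dots$ of Section 2.1.

Fix $E=E_i$ with $i\ge1$, and write $q=u+y$ with $u\in E$ and $y\perp E$. The part of (18) of degree three is

$$\{P_1,V_4\}+\{P_2,V_3\}=0 .$$

The entries of $P_2$ between $E$ and $E^\perp$ vanish. So the corresponding entries of $P_1$ generate translations that preserve $V_4$. Such translations have no component in $E\oplus\bar E$, and hence these entries do not depend on $u,u^*$. In particular $V_3$ has no terms $uu^*y$ or $uu^*y^*$.

Now take the trace over $E$. It shows that $\{|u|^2,V_3\}$ is a derivative of $V_4$ along a constant vector. The bracket with $|u|^2$ multiplies each monomial by its degree in $u$ minus its degree in $u^*$, up to sign. Therefore, for some $\chi\in E$,

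$$V_3=\tfrac12\big(V_4(u,\bar u,u,\bar\chi)+\mathrm{c.c.}\big)+V_3|_{E^\perp}.$$

The right side of (18) has no terms of bidegree $(2,0)$. On $E$ the terms of this bidegree on the left are $\frac12L\big(L(u,\chi)u,\chi\big)$. Put $u=\chi$ and $\chi_3=L(\chi,\chi)\chi$. Then

$$0=\langle L(\chi_3,\chi)\chi,\chi\rangle=|\chi_3|^2 .$$

Hence $V_4(\chi)=0$, and so $\chi=0$. Thus $E$ splits off as a Fordy–Kulish system.

### 5.2. The cubic part

We are left with $E_0$, where $V=V_3$ and $V^\circ=0$. Comparing degrees in (18) gives $\dot P=0$.

Consider the real linear forms $\operatorname{tr}(KP)$ with $K$ Hermitian. They generate translations that preserve $V$, and these translations also preserve $P$. So the forms Poisson commute. After a unitary change of variables they span the same space as $w_j=\operatorname{Re}q_j$, $j\le r$.

Then $V$ does not depend on $\operatorname{Im}q_j$ for $j\le r$, and all $\partial^2V/\partial q_j\partial q_l^*$ depend only on $w$. Denoting the other coordinates by $y$, we conclude that

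$$V=\Phi(w)+\Psi(y)+\Psi(y)^*,$$

where $\Phi$ is a real cubic form and $\Psi$ is a holomorphic cubic form.

*The form $\Phi$.* Take the legs $(j_1,j_2,j_3,-j_4)$ with all $j_i\le r$. By (8) and Lemma 3(ii), $T_2=0$. In the variables $\mu_i=1/k_i$ the resonance is $\mu_1+\mu_2+\mu_3=0$. Put $S_{12}=\sum_l\Phi_{j_1j_2l}\Phi_{lj_3j_4}$, and define $S_{13},S_{23}$ similarly. Up to a constant factor, the channel $\{1,2\}$ equals

$$S_{12}\Big(\frac1{k_1^2+k_1k_2+k_2^2}+\frac1{k_1k_2}\Big)=\mu_3S_{12}\,\frac{2\mu_1\mu_2\mu_3}{\mu_1^2+\mu_2^2+\mu_3^2}.$$

Hence $\mu_3S_{12}+\mu_2S_{13}+\mu_1S_{23}=0$ on the resonance, so $S_{12}=S_{13}=S_{23}$. This says that the real symmetric matrices $(\Phi_{jlp})_{l,p}$ commute. An orthogonal transformation then gives $\Phi=\sum\lambda_jw_j^3$, which is a sum of equations (2) and free equations.

*The form $\Psi$.* Suppose that $\Psi\ne0$, and let $\phi$ maximize $|\Psi|$ on the unit sphere. Then $V(\phi,\phi,\cdot)=\lambda\langle\cdot,\phi\rangle$ with $\lambda\ne0$. For the legs $(\phi,\phi,\phi,\phi,\bar\phi)$ we find

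$$T=\lambda|\lambda|^2\Big(\frac1{Q_{12}Q_{34}}+\frac1{Q_{13}Q_{24}}+\frac1{Q_{14}Q_{23}}\Big),\qquad Q_{ij}=k_i^2+k_j^2+(k_i+k_j)^2.$$

Here $T^\circ=0$ and all five-leg amplitudes are homogeneous of degree $-4$. So the top-degree part of (6) and Lemma 3(i) give $T=0$ on the resonance. But the point $(1,1,1,-1,-2)$ is resonant, and all $Q_{ij}$ are positive there. Hence $\Psi=0$, and the $y$-components are free.

The only irreducible Hermitian symmetric spaces of complex dimension two are $\mathbb{CP}^2$ and its dual, and they give the Manakov model. Theorem 1 is proved. ∎

## 6. Two-component MNLS

### 6.1. Proof of Theorem 2

If $\varepsilon_1=\varepsilon_2$, Theorem 1 applied to $\pm V$ gives (a) or (b). If $d_1\ne d_2$, Proposition 1 gives (a). So let $d_1=d_2=1$, and let $\langle\,,\rangle$ have signature $(1,1)$.

Let $V_{22}$ and $\Psi$ be the parts of $V$ of bidegrees $(2,2)$ and $(4,0)$. By Lemma 1(b), $B_+$ commutes with all the operators $L(\phi,\psi)$. By (7) and Lemma 3(ii), vertices of bidegree $(3,1)$ or $(1,3)$ vanish if one leg lies in the image of $B$.

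Suppose that a non-scalar self-adjoint operator $\sigma$ commutes with all $L(\phi,\psi)$. Then $\sigma$ can be moved from any leg of $V_{22}$ to any other. There are two possibilities.

- **(R)** $\sigma$ has a real eigenvalue. After subtracting it, $\sigma=\pm\langle\cdot,\chi\rangle\chi$. Put $u=\langle q,\chi\rangle$. The vertex $V_{22}(\cdot,\cdot,\cdot,\bar\chi)$ vanishes as soon as another leg comes from $\ker\sigma=\ker u$. So $V_{22}$ contributes $\lambda|u|^2u$ to the equation for $u$. Moving $\sigma$ between a barred and an unbarred leg shows that $\lambda$ is real.

- **(C)** $\sigma$ has non-real eigenvalues. Its eigenvectors are null, and in the corresponding coordinates $V_{22}=\lambda(uv^*)^2+\mathrm{c.c.}$

*The case of singular $B_+$.* Take $\sigma=B_+$ in (R). By (7) and Lemma 3(ii), $\Psi(\chi,\cdot,\cdot,\cdot)$ also vanishes when another leg lies in $\ker u$. Hence $u$ obeys a closed Hamiltonian equation

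$$iu_t+u_{xx}=\lambda|u|^2u+\mu u^{*3}.$$

Choose $\phi$ with $u(\phi)=1$, and apply (8) to the legs $(\phi,\phi,\phi,\bar\phi,\bar\phi,\bar\phi)$. The term $T_2[B\phi_6]$ extracts the $u$-component. So, up to a fixed sign, it is the corresponding amplitude of the scalar equation. By the symmetry of (5), the same holds for every $T_2[B\phi_i]$. Lemma 3(i) shows that the scalar amplitude vanishes, and Lemma 4 gives $\mu=0$. This is (a).

*The case of invertible $B_+$.* Now $V=V_{22}+\Psi+\Psi^*$. For $m=6$, equation (8) says that the tensor $T_2$ is annihilated by $\sum k_i^nB^{(i)}$, where $B^{(i)}$ acts on the $i$-th leg. By Lemma 3(i), no eigenvalue of this operator vanishes identically on the resonance. So $T_2=0$.

By Lemma 4, the gradient of $\Psi$ is everywhere null. In null coordinates this means $\operatorname{Re}(\Psi_u\Psi_v^*)=0$. So either $\Psi_v\equiv0$ or the meromorphic function $\Psi_u/\Psi_v$ is an imaginary constant. In both cases

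$$\Psi=\mu u^4,\qquad u=\langle q,\chi\rangle,\qquad\langle\chi,\chi\rangle=0 .$$

Such a term does not contribute to the equation for $u$. If $\mu\neq0$, apply (7) and Lemma 3(ii) to the legs $(\chi,\phi,\phi,\phi)$ with $u(\phi)=1$. This gives $u(B\chi)=0$, so $\chi$ is an eigenvector of $B_+$. Three subcases remain.

1. *$B_+$ is non-scalar with a real eigenvalue.* If $\mu=0$, (R) gives (a). If $\mu\ne0$, then $B_+$ has a null eigenvector and is therefore a Jordan block. The vector $\chi$ of (R) is then proportional to the present one, and (a) holds again.

2. *$B_+$ has non-real eigenvalues.* By (C), $V=\lambda(uv^*)^2+\mu u^4+\mathrm{c.c.}$ and $P=4\operatorname{diag}(\lambda uv^*,\lambda^*u^*v)$. The part of (4) of degree four gives $\operatorname{tr}(B_+^j\dot P)=0$ for $j=1,2$. Hence $\lambda\{uv^*,V\}=-4\lambda\mu u^4=0$. This gives (a) or (c).

3. *$B_+$ is scalar.* By (4), $V$ is invariant under all $e^{isL(\phi,\phi)}$. If $\mu\ne0$, invariance of $u^4$ forces $u\circ L(\phi,\phi)=0$, so $u$ is free and (a) holds. Let $\mu=0$. If $V$ is $su(1,1)$-invariant, we have (b). Otherwise its stabilizer in $su(1,1)$ has dimension at most one, since a Borel-invariant vector of a finite-dimensional representation is invariant. Then all $L(\phi,\psi)$ commute with some non-scalar self-adjoint $\sigma$, and (R) or (C) gives (a) or (c). ∎

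### 6.2. The $\mathbb Z_4$- and $\mathbb Z_5$-reductions of the D.III systems

The interaction Hamiltonians found in [6] are not of Manakov form. By Theorem 1 the equations must split, and this can be seen directly. Put $Z=q_1q_2^*+q_1^*q_2$.

For the $\mathbb Z_4$-reduction related to $D_4$,

$$-(|q_1|^2+|q_2|^2)^2-Z^2=-2(|u_+|^4+|u_-|^4),\qquad u_\pm=\frac{q_1\pm q_2}{\sqrt2}.$$

For the $\mathbb Z_5$-reduction related to $D_5$,

$$-(|q_1|^2+|q_2|^2)^2-\tfrac12(|q_1|^2+Z)^2-\tfrac12(|q_2|^2-Z)^2=-\tfrac52(|u_+|^4+|u_-|^4),$$

where

$$u_+=\frac{\tau q_1+q_2}{\sqrt{1+\tau^2}},\qquad u_-=\frac{q_1-\tau q_2}{\sqrt{1+\tau^2}},\qquad \tau=\frac{1+\sqrt5}2 .$$

The second identity follows from $|q_1|^2-|q_2|^2+2Z=\sqrt5\,(|u_+|^2-|u_-|^2)$. Both changes of variables are unitary, so each system is a pair of uncoupled scalar NLS equations. A decoupling similar to the first one appears in [10, Remark 1.11].

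## 7. Discussion and conclusions

For positive masses, Theorem 1 solves the Zakharov–Schulman problem in the setting of local conservation laws, for any number of components and any analytic $V=O(|q|^3)$. In particular, an indecomposable system with $N\ge2$ has no higher conservation law if its masses are unequal or if $V$ has a cubic term. This covers second-harmonic generation and dispersive three-wave interaction.

The theorem also settles the programme proposed at the end of [6]. No reduction of any symmetric space can produce a coupled two-component system of this class with a higher conservation law, other than the Manakov model.

The hypothesis $V=O(|q|^3)$ cannot simply be dropped. For any real $U(w_3,w_3^*)$ consider

$$iw_{1,t}+2w_{1,xx}+w_{3,xx}=0,\qquad iw_{2,t}+2w_{2,xx}=w_3,\qquad iw_{3,t}+2w_{3,xx}+w_{1,xx}=w_2+\frac{\partial U}{\partial w_3^*}.$$

After diagonalizing the dispersion matrix, this is an indecomposable system (1) with $d=(1,2,3)$ and a quadratic term in $V$. Nevertheless $w_1+w_{2,xx}$ solves a free Schrödinger equation, so there are infinitely many conservation laws.

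We have not classified systems with linear couplings. Indefinite systems outside Theorem 2 also remain open, since the sign arguments of Sections 3 and 4 do not apply to them in general.

## Appendix

*Proof of Lemma 3.* Let $m\ge4$, and suppose that $f$ vanishes on the cone. Since $Q|_\Pi$ has rank at least two, it is squarefree. So $f=QG$ on $\Pi$, with $G$ homogeneous of degree $n-2\ge1$. The set $\Sigma=\{Q=G=0\}\subset\Pi$ has dimension at least $m-3$. The differential of $f|_\Pi$ vanishes on it, so $t_ik_i^{n-1}$ is independent of $i$ on $\Sigma$.

Suppose that some $t_i$ vanishes. Then $k_j=0$ on $\Sigma$ whenever $t_j\neq0$. Comparing dimensions shows that at most two $t_j$ are nonzero. So $f$ is a nonzero form in two coordinates, and the same is true of its factor $Q$. The kernel of $Q|_\Pi$ then contains a nonzero vector with a zero coordinate, which is impossible.

Thus all $t_i\ne0$. Then $\Sigma$ lies in a finite union of lines, so $m=4$. This proves (i) and the first claim of (ii).

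Suppose next that $a_1+a_2=0$ and $a_3+a_4\ne0$. The cone contains the curve

$$k_1+k_2=p,\qquad k_3=1,\qquad k_4=-1-p,\qquad k_1-k_2=-\frac{a_3+a_4(1+p)^2}{a_1p}.$$

As $p\to0$, the coordinate $k_1$ is of exact order $1/p$, and

$$f=\big(t_1+(-1)^nt_2\big)k_1^n+(-1)^{n-1}n\,t_2\,p\,k_1^{n-1}+O(p^{4-n})+O(1).$$

Since $n\ge3$, the vanishing of $f$ forces $t_1=t_2=0$. This contradiction completes the proof of (ii).

Finally, for $a\neq\pm b$ the four linear functions in (9) have distinct zeros. Their $n$-th powers are linearly independent for $n\ge3$, by the Vandermonde determinant. This proves (iii). ∎

## References

1. V. E. Zakharov, A. B. Shabat, Sov. Phys. JETP **34** (1972) 62–69.
2. S. V. Manakov, Sov. Phys. JETP **38** (1974) 248–253.
3. V. E. Zakharov, E. I. Schulman, *To the integrability of the system of two coupled nonlinear Schrödinger equations*, Physica D **4** (1982) 270–274.
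4. V. Z. Khukhunashvili, *Integrability of a system of two nonlinear Schrödinger equations*, Theor. Math. Phys. **79** (1989) 467–469.
5. A. P. Fordy, P. P. Kulish, *Nonlinear Schrödinger equations and simple Lie algebras*, Commun. Math. Phys. **89** (1983) 427–443.
6. V. S. Gerdjikov, A. A. Stefanov, *New types of two component NLS-type equations*, Pliska Stud. Math. **26** (2016); arXiv:1703.01314.
7. A. V. Mikhailov, *The reduction problem and the inverse scattering method*, Physica D **3** (1981) 73–117.
8. A. V. Mikhailov, A. B. Shabat, R. I. Yamilov, *The symmetry approach to the classification of non-linear equations. Complete lists of integrable systems*, Russian Math. Surveys **42**:4 (1987) 1–63.
9. S. I. Svinolupov, *Generalized Schrödinger equations and Jordan pairs*, Commun. Math. Phys. **143** (1992) 559–575.
10. S. Masaki, *On standard forms of 2-coupled 1d cubic NLS systems that possess fourth conserved quantity and their Lax formulation*, arXiv:2612.03936.
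11. V. E. Zakharov, E. I. Schulman, *On additional motion invariants of classical Hamiltonian wave systems*, Physica D **29** (1988) 283–320.
12. R. R. Rosales, *Exact solutions of some nonlinear evolution equations*, Stud. Appl. Math. **59** (1978) 117–151.
13. J. A. Sanders, J. P. Wang, *On the integrability of homogeneous scalar evolution equations*, J. Differential Equations **147** (1998) 410–434.
14. P. Dorey, D. Polvara, *Tree level integrability in 2d quantum field theories and affine Toda models*, arXiv:2111.02210.
15. S. Helgason, *Differential Geometry, Lie Groups, and Symmetric Spaces*, Academic Press, 1978, Chapters IV, V and VIII.
16. M. J. Ablowitz, D. J. Kaup, A. C. Newell, H. Segur, Stud. Appl. Math. **53** (1974) 249–315.
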